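\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft

\title{A Determination of the Branching Fraction
${\cal B}(\tau^\pm\rightarrow h^\pm\pi^0\nu_\tau)$
with a Lattice QCD Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
From published lattice QCD results and the measured shape of the
$\pi^\pm\pi^0$ mass spectrum, we determine
${\cal B}(\tau^\pm\rightarrow h^\pm\pi^0\nu_\tau)$, with $h=\pi$ or $K$.
A sum rule takes the place of the signal yield and the absolute $\pi^0$
efficiency. Within the Standard Model it gives $(26.14\pm0.22)\%$,
which agrees with the world average of direct measurements,
$(25.93\pm0.09)\%$. The two together give
${\cal B}(\tau^\pm\rightarrow h^\pm\pi^0\nu_\tau)=(25.96\pm0.083)\%$.
This error is 8\% smaller than that of the world average and five times
smaller than that of the 1994 CLEO measurement.
\end{abstract}

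\narrowtext

About one tau lepton in four decays to $\pi^\pm\pi^0\nu_\tau$.
The rate of this decay normalizes the two-pion spectral function used in
tests of the Conserved Vector Current (CVC) hypothesis and in tau-based
evaluations of the muon $g-2$.
In 1994 CLEO found
${\cal B}(\tau^\pm\rightarrow h^\pm\pi^0\nu_\tau)=(25.87\pm0.12\pm0.42)\%$
\cite{CLEO}.
The world average is now $(25.93\pm0.09)\%$ \cite{PDG}, and it is dominated
by ALEPH \cite{ALEPH}.
The much larger Belle sample gave an error of $0.39\%$, mostly from the
absolute $\pi^0$ efficiency \cite{Belle}.
Predictions from $e^+e^-\rightarrow\pi^+\pi^-$ cannot at present sharpen the
average, because the cross section measurements disagree \cite{WP25}.
Tau spectra have also been compared with lattice QCD
\cite{MMR,DHLMZ,Allen}, with the branching fraction as an input.

In this paper we treat the branching fraction as the unknown and obtain it
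from the lattice.
We write ${\cal B}_{\pi\pi^0}$ for the pion mode and ${\cal B}_{h\pi^0}$
for the sum of the pion and kaon modes, both inclusive of radiated photons.
We report no new data or simulation, and we assume the Standard Model
charged current.
Two ideas are borrowed from earlier work: combining Euclidean windows to
single out a hadronic channel \cite{windows}, and testing the normalization
of isovector data with QCD sum rules \cite{Maltman}.

Let $R(s)$ be the isovector part of the $e^+e^-$ hadronic ratio in
isospin-symmetric QCD (isoQCD), with $m_\pi=135$ MeV.
The short-distance (SD) and intermediate (W) windows \cite{RBC} are
\begin{equation}
a_w=\int ds\,g_w(s)R(s),\qquad
g_w(s)=\left(\frac{\alpha m_\mu}{3\pi}\right)^2\frac{\hat K(s)}{s^2}\,
\frac{\int_0^\infty dt\,\Theta_w(t)\tilde K(t)e^{-\sqrt s\,t}}
     {\int_0^\infty dt\,\tilde K(t)e^{-\sqrt s\,t}} .
\label{eq:win}
\end{equation}
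Here $\hat K$ and $\tilde K$ are the standard $g-2$ kernels in energy and in
Euclidean time. The window functions are $\Theta_{\rm SD}=1-\theta_0$ and
$\Theta_{\rm W}=\theta_0-\theta_1$, where
$\theta_i=\frac12\{1+\tanh[(t-t_i)/0.15\,{\rm fm}]\}$, $t_0=0.4$ fm and
$t_1=1.0$ fm.
All window values below are in units of $10^{-10}$.
We use the combination
\begin{equation}
X=a_{\rm W}-\frac52\,a_{\rm SD},\qquad
g=g_{\rm W}-\frac52\,g_{\rm SD}.
\end{equation}
Its kernel $g$ is large on the $\rho$ peak and changes sign near 1.6 GeV.
This suppresses the four-pion channels, which are the least well known large
contribution to $a_{\rm W}$.
We split $X=X_{\pi\pi}+X_{\rm rem}$, where $X_{\pi\pi}$ comes from two-pion
states with $s\le3.125$ GeV$^2$.
The decay rate above this point is negligible.

In isoQCD the two-pion decay distribution is \cite{Tsai}
\begin{equation}
{\cal B}^{\rm iso}_{\pi\pi^0}\,n^{\rm iso}(s)
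=\frac{2{\cal B}_e|V_{ud}|^2}{m_\tau^2}\,k(s)R_{\pi\pi}(s),\qquad
k(s)=\left(1-\frac{s}{m_\tau^2}\right)^2\left(1+\frac{2s}{m_\tau^2}\right),
\label{eq:rate}
\end{equation}
where ${\cal B}_e$ is the electronic branching fraction and
$n^{\rm iso}$ has unit integral.
Multiplying by $g/k$ and integrating gives
\begin{equation}
X_{\pi\pi}={\cal B}^{\rm iso}_{\pi\pi^0}\,\Phi[n^{\rm iso}],\qquad
\Phi[n]=\frac{m_\tau^2}{2{\cal B}_e|V_{ud}|^2}\int ds\,n(s)\frac{g(s)}{k(s)} .
\label{eq:phi}
\end{equation}
Let $\Phi$ be the value of this functional on the measured, unit-normalized
spectrum.
We define two isospin-breaking corrections by
$\Phi[n^{\rm iso}]=(1+\delta_\Phi)\Phi$ and
${\cal B}_{\pi\pi^0}=S(1+\delta_{\pi\pi}){\cal B}^{\rm iso}_{\pi\pi^0}$,
where $S=1.0201\pm0.0003$ is the electroweak factor of the inclusive hadronic
width \cite{SEW}.
Equation (\ref{eq:phi}) then becomes
\begin{equation}
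{\cal B}_{\pi\pi^0}=S\,\frac{1+\delta_{\pi\pi}}{1+\delta_\Phi}\;
\frac{X-X_{\rm rem}}{\Phi}.
\label{eq:master}
\end{equation}
The luminosity, the tau pair cross section and any constant factor in the
$\pi^0$ efficiency cancel in $\Phi$.
The $e^+e^-\rightarrow\pi^+\pi^-$ cross section does not appear.

For $X$ we take the lattice averages of the light-quark connected windows,
$206.97\pm0.41$ for W and $48.123\pm0.083$ for SD \cite{WP25}.
In isoQCD these equal $\frac{10}{9}a_w$, so $X=78.00\pm0.41$.
We treat the two errors as independent; a positive correlation would reduce
the error on $X$.

The terms of $X_{\rm rem}$ are listed in Table~\ref{tab:X}.
Below 1.937 GeV they come from the isospin decomposition \cite{Benton} of the
exclusive cross sections of Ref.~\cite{KNT}.
We omit $\pi^0\gamma$ and $\eta\gamma$, which are absent in isoQCD.
The error of each mode is taken as fully correlated between the two windows.
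Above 1.937 GeV, perturbative QCD with a duality-violation term gives
light-quark connected values of $11.06\pm0.16$ for W and $20.28\pm0.10$ for
SD \cite{Benton}.
We add these two errors in quadrature, although they have a common origin and
would partly cancel in $X$.
For two-pion states between $3.125$ GeV$^2$ and $(1.937\ {\rm GeV})^2$ we
allow $0\pm0.10$.
By comparison, the whole interval from 2 to 3.125 GeV$^2$ adds only 0.15 to
$a_{\rm W}$ and 0.06 to $a_{\rm SD}$ \cite{MMR}.

The four-pion input needs more care.
The $e^+e^-$ data give $a_{\rm W}=21.23$ and $a_{\rm SD}=7.219$
\cite{Benton}.
The ALEPH $2\pi^-\pi^+\pi^0$ spectrum exceeds the corresponding $e^+e^-$
expectation significantly, by 2.26 in W and 0.74 in SD \cite{Allen}.
In $X$ this excess shrinks to $2.26-\frac52(0.74)=0.41$.
We add half of the excess to the central value and assign the other half as
an error, in quadrature with the experimental error of 0.08.
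Summing all terms gives
\begin{equation}
X_{\rm rem}=-32.63\pm0.41,\qquad X_{\pi\pi}=110.63\pm0.58 .
\end{equation}

The shape factor $\Phi$ follows from Ref.~\cite{MMR}, whose Table 2 gives the
two-pion windows for the ALEPH, Belle, CLEO and OPAL spectra.
Those values include corrections to the $\pi^+\pi^-$ channel of $-1.39$ in W
and $-0.14$ in SD, which we remove.
Each spectrum there is scaled by the branching fraction ${\cal B}_i$ of the
same experiment, as the quoted normalization errors show.
We divide this factor out:
\begin{equation}
\Phi_i=\frac{(a_{{\rm W},i}+1.39)-\frac52(a_{{\rm SD},i}+0.14)}{{\cal B}_i}.
\label{eq:phii}
\end{equation}
As a check of this step, $(a_{{\rm SD},i}+0.14)/{\cal B}_i$ has a full spread
of 0.2\%, whereas ${\cal B}_i$ itself has a spread of 0.9\%.
The four values in Table~\ref{tab:phi} have $\chi^2=2.3$ for three degrees of
freedom, and their weighted mean is
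\begin{equation}
\Phi=(4.3955\pm0.0122)\times10^{-8}.
\end{equation}
The errors on ${\cal B}_e=(17.82\pm0.04)\%$ and $|V_{ud}|^2$ \cite{PDG}
contribute a further 0.22\% and 0.07\%.

The correction $\delta_{\pi\pi}$ is constrained by the inclusive vector
width.
The operator product expansion fixes the electroweak correction to that width
to be the factor $S$ \cite{SEW,BNP}.
By $G$ parity, $m_d-m_u$ enters only at second order \cite{Allen}.
Write ${\cal B}_V=S(1+\delta_V){\cal B}_V^{\rm iso}$, and define $\delta_r$
in the same way for the sum of all vector modes other than $\pi\pi^0$.
Since the modes add up to ${\cal B}_V$ in both theories,
\begin{equation}
\delta_{\pi\pi}=(1+r)\,\delta_V-r\,\delta_r,\qquad
r=\frac{{\cal B}_V^{\rm iso}-{\cal B}^{\rm iso}_{\pi\pi^0}}
       {{\cal B}^{\rm iso}_{\pi\pi^0}} .
\label{eq:incl}
\end{equation}
The measured ${\cal B}_V\simeq31.8\%$ \cite{ALEPH} gives $r=0.25$, which is
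needed only to propagate errors.
We assign $\delta_V=0\pm0.2\%$, about $\alpha/\pi$, for electromagnetic
effects on the power corrections and on the separation of vector from axial
final states.
Reference \cite{Allen} estimates isospin breaking in the remaining modes at
1\% or less; we use $\delta_r=0\pm1.5\%$.
Hence $\delta_{\pi\pi}=0\pm0.45\%$.
These allowances are estimates of uncalculated terms, not rigorous bounds, and
we give a separate treatment below that does not use Eq.~(\ref{eq:incl}).

Only distortions of the spectrum contribute to $\delta_\Phi$.
If a factor $1+c(s)$ converts the measured spectrum to isoQCD, then to first
order
\begin{equation}
\delta_\Phi=\langle c\rangle_g-\langle c\rangle_k,\qquad
\langle c\rangle_f=\frac{\int ds\,f\,R_{\pi\pi}\,c}{\int ds\,f\,R_{\pi\pi}} .
\end{equation}
At $\sqrt s=0.60$, 0.775 and 0.95 GeV, Eq.~(\ref{eq:win}) gives
$g/k\simeq74$, 46 and 28, but $g_{\rm SD}/k\simeq6.9$, 6.5 and 6.3, in units
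of $10^{-10}$ GeV$^{-2}$.
The SD kernel is thus nearly proportional to $k$.
Replacing $\langle c\rangle_k$ by the relative shift of $a_{\rm SD}$ changes
$\delta_\Phi$ by only about a tenth of its value.
The shifts are given in Table 1 of Ref.~\cite{MMR}, and we divide them by the
uncorrected two-pion values $X=111.5$ and $a_{\rm SD}=15.64$.
There are four effects.

(a) Long-distance radiation has two evaluations in that table.
The first shifts $(a_{\rm W},a_{\rm SD})$ by $(+0.29,+0.06)$ and contributes
$0.13\%-0.38\%$.
The second shifts them by $(-0.58,-0.03)$ and contributes $-0.45\%+0.19\%$.
Both give $-0.26\%$ before rounding, although they disagree on the
normalization.
We assign half of this value as its error, since we have not integrated the
newer dispersive radiative factor \cite{CCHH} against $g$.

(b) Conversion to $\pi^+\pi^-$ phase space shifts the windows by
$(-1.39,-0.13)$.
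Conversion to isoQCD has the opposite sign at first order, and contributes
$+0.12\%$.

(c) The tabulated variation of the $\rho$ width shifts the windows by
$(0.49,0.05)$. This is 0.3\% of each, and it cancels in $\delta_\Phi$.

(d) For an electromagnetic shift of the $\rho$ mass we allow $\pm1$ MeV.
The logarithmic slope of $g/k$ is $-2.8$ GeV$^{-1}$, so this contributes
$\pm0.28\%$.

Together these give $\delta_\Phi=(-0.14\pm0.31)\%$.

All errors are collected in Table~\ref{tab:err}.
Equation (\ref{eq:master}) yields
\begin{equation}
{\cal B}_{\pi\pi^0}
=\frac{1.0201\times110.63\times10^{-10}}{0.9986\times4.3955\times10^{-8}}
=(25.71\pm0.13\pm0.09\pm0.14)\%,
\label{eq:pipi}
\end{equation}
where the errors come from $X_{\pi\pi}$, from $\Phi$, and from isospin
breaking, respectively.

We have made three checks.
First, we replaced the coefficient $\frac52$ by 0, 2 and 3, recomputing
$\delta_\Phi$ and keeping the weights of the four experiments.
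The results are 25.74\%, 25.72\% and 25.70\%.
With coefficient 0 the four-pion discrepancy alone would give an error of
0.19 percentage points, against 0.05 in Eq.~(\ref{eq:pipi}).
Second, we applied the same steps to the long-distance window, whose
light-quark connected lattice value is $406.0\pm4.9$ \cite{WP25}.
Its two-pion part is $358.1\pm4.4$, its shape factor is $14.30\times10^{-8}$,
and its shape correction is $-0.5\%$.
This gives $(25.7\pm0.4)\%$.

Third, we corrected the two-pion channel factor by factor, in the manner of
Ref.~\cite{Allen}.
Then ${\cal B}_{\pi\pi^0}=S^{\pi\pi}X_{\pi\pi}/[\Phi(1+\langle c\rangle_g)]$,
with $S^{\pi\pi}=1.0233\pm0.0024$ \cite{CCHH}.
Radiation contributes $(-0.16\pm0.56)\%$ to $\langle c\rangle_g$; this is the
mean of the two evaluations in (a), with the larger of their errors.
Phase space contributes $+0.96\%$.
The lighter pions of isoQCD also increase the $\rho$ width by the fraction
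$3(m_{\pi^\pm}^2-m_{\pi^0}^2)/(m_\rho^2-4m_\pi^2)=0.72\%$.
The integrated squared form factor of a narrow resonance is inversely
proportional to its width, so this contributes $(-0.72\pm0.18)\%$, with a
quarter of the effect allowed for the finite width.
Unknown electromagnetic shifts of the $\rho\pi\pi$ coupling and the $\rho$
mass add $\pm0.50\%$ and $\pm0.26\%$ \cite{MMR,Allen}.
The outcome is ${\cal B}_{\pi\pi^0}=(25.73\pm0.27)\%$, in agreement with
Eq.~(\ref{eq:pipi}).

Adding ${\cal B}(\tau^\pm\rightarrow K^\pm\pi^0\nu_\tau)=(0.433\pm0.015)\%$
\cite{PDG} to Eq.~(\ref{eq:pipi}) and averaging with the direct value, we
obtain
\begin{equation}
\begin{array}{rcll}
{\cal B}_{h\pi^0} & = & (26.14\pm0.22)\%  & \quad(\hbox{sum rule});\\
{\cal B}_{h\pi^0} & = & (25.93\pm0.090)\% & \quad(\hbox{world average});\\
{\cal B}_{h\pi^0} & = & (25.96\pm0.083)\% & \quad(\hbox{combined}).
\end{array}
\end{equation}
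The sum rule has weight 0.147 in the combination, and $\chi^2=0.8$ for one
degree of freedom.
With the factor-by-factor corrections instead, the combined error is 0.085\%.

The average treats its two inputs as independent.
For a correlation coefficient $\xi$, the same weights give a variance of
$0.0069+0.0049\,\xi$ in squared percentage points.
This is below the variance of the world average whenever $\xi<0.24$.
The main shared input is the set of mass spectra, whose error is one third of
the sum-rule error.
The shape error would therefore have to be more than 70\% correlated with the
world average to cancel the gain.
The other notable shared input is ${\cal B}_e$.
It multiplies Eq.~(\ref{eq:master}) and is anticorrelated with
${\cal B}_{\pi\pi^0}$ in the global fit, so neglecting this correlation
overestimates the error.

For the pion mode alone, combining Eq.~(\ref{eq:pipi}) with
$(25.49\pm0.09)\%$ \cite{PDG} gives
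${\cal B}_{\pi\pi^0}=(25.52\pm0.083)\%$.
Equation (\ref{eq:pipi}) can also be read as a Standard Model prediction.
It is five times more precise than the CVC prediction quoted by CLEO
\cite{CLEO}.
It is also more precise than the later $e^+e^-$ prediction
$(24.78\pm0.17\pm0.22)\%$ \cite{CVC}, and lies 0.9 percentage points above it.
The difference reflects the known tension between lattice QCD and the older
$\pi^+\pi^-$ data \cite{WP25,Benton}.

In conclusion, a lattice window sum rule determines the
$\tau^\pm\rightarrow h^\pm\pi^0\nu_\tau$ branching fraction to 0.8\% without
an absolute $\pi^0$ efficiency for the signal.
Among the direct measurements \cite{PDG}, only that of ALEPH is more precise.
The sum rule supports the ALEPH normalization at one standard deviation and
lowers the error of the world average from 0.090\% to 0.083\%.
This gain is modest, and it depends on the isospin-breaking estimates stated
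above.
Because the combined value contains lattice input, it should not be used to
test lattice QCD against tau data or to search for new charged-current
interactions.

\begin{table}[thb]
\begin{center}
\caption[]{Isovector contributions to the two windows and to
$X=a_{\rm W}-\frac52a_{\rm SD}$, in units of $10^{-10}$.
Light-quark connected inputs have been multiplied by $9/10$.
The exclusive modes are from Tables 1 and 3 of Ref.~\cite{Benton}, with the
four-pion shift described in the text.}
\label{tab:X}
\begin{tabular}{l|rrr}
Contribution & $a_{\rm W}$ & $a_{\rm SD}$ & $X$ \\ \hline
lattice total & 186.273 & 43.311 & $78.00\pm0.41$ \\ \hline
four pions & 22.36 & 7.589 & $3.39\pm0.22$ \\
other $G=+1$ modes & 2.85 & 1.246 & $-0.26\pm0.05$ \\
modes with $K\bar K$ or $N\bar N$ & 1.56 & 0.657 & $-0.08\pm0.18$ \\
$\sqrt s>1.937$ GeV & 9.95 & 18.252 & $-35.68\pm0.27$ \\
$\pi\pi$ above 3.125 GeV$^2$ & $-$ & $-$ & $0.00\pm0.10$ \\ \hline
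remainder & 36.73 & 27.744 & $-32.63\pm0.41$ \\
two pions, by difference & 149.55 & 15.567 & $110.63\pm0.58$ \\
\end{tabular}
\end{center}
\end{table}

\begin{table}[thb]
\begin{center}
\caption[]{Two-pion windows for $s\le3.125$ GeV$^2$ from Ref.~\cite{MMR},
with their spectrum errors only; the branching fractions that are divided out
\cite{CLEO,ALEPH,Belle,OPAL}; and the shape factors of Eq.~(\ref{eq:phii}).
The two window errors are added in quadrature.}
\label{tab:phi}
\begin{tabular}{l|rrrr}
Experiment & $a_{\rm W}$ & $a_{\rm SD}$ & ${\cal B}_i$ (\%) &
$\Phi_i$ ($10^{-8}$) \\ \hline
ALEPH & $149.18\pm0.48$ & $15.52\pm0.03$ & 25.471 & $4.3744\pm0.0191$ \\
Belle & $149.00\pm0.54$ & $15.41\pm0.12$ & 25.24 & $4.4182\pm0.0245$ \\
CLEO  & $149.37\pm0.61$ & $15.46\pm0.06$ & 25.36 & $4.4069\pm0.0248$ \\
OPAL  & $149.69\pm0.97$ & $15.51\pm0.03$ & 25.46 & $4.3973\pm0.0382$ \\
\end{tabular}
\end{center}
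\end{table}

\begin{table}[thb]
\begin{center}
\caption[]{Contributions (\%) to the relative error of Eq.~(\ref{eq:pipi}).}
\label{tab:err}
\begin{tabular}{l|r}
Source & Error \\ \hline
lattice windows & 0.37 \\
four-pion modes & 0.20 \\
other exclusive modes and $\pi\pi$ tail & 0.19 \\
$\sqrt s>1.937$ GeV & 0.24 \\ \hline
shape of the spectrum & 0.28 \\
${\cal B}_e$ and $|V_{ud}|^2$ & 0.23 \\ \hline
$S$ and $\delta_V$ & 0.25 \\
$\delta_r$ & 0.38 \\
$\delta_\Phi$ & 0.31 \\ \hline
total & 0.84 \\
\end{tabular}
\end{center}
\end{table}

\end{document}
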